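\documentclass[nofootinbib,aps,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Local spatio-temporal models of long-delayed systems: convergence and minimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The evolution of a system with long delayed feedback can be recast as a two-dimensional pattern governed by a non-local rule. A Taylor expansion of this rule has been proposed in Ref.~\cite{MG20} as a route to partial differential equations of arbitrary accuracy, leaving open the problem of an a priori error estimate. However, the expansion is ill-posed at infinitely many orders. In this paper, we replace it with rational closures, which are always well-posed and causal. We construct explicit closures that follow every solution of a system with Lipschitz feedback, chaotic ones included, with an error exponentially small in the order. The bound is independent of the delay when the instantaneous dynamics is contracting. We also prove that, for non-negative kernels, the minimal order giving accuracy $\varepsilon$ over $S$ delays with gain $g$ is $[S\log g+\log(1/\varepsilon)]\log S$, up to constant factors. Finally, we show that Pad\'e closures give the velocity and profile of non-degenerate fronts and pulses with exponential accuracy.
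\end{abstract}

\maketitle

\section{Introduction}

When the delay $T$ of a feedback loop exceeds all the internal time scales, a few variables can generate the phenomenology of an extended medium (for a review, see \cite{YG17}). The analogy emerges when the time is decomposed as \cite{Arecchi}
\begin{equation}
t=\tau+nT~,\qquad 0\le\tau\le T~,
\end{equation}
and successive delay intervals are stacked into a pattern. It is then natural to ask whether a local partial differential equation (PDE) can generate the same pattern.

Near an instability, multiple-scale methods lead to equations of Ginzburg-Landau type \cite{GP96,WY06}. Error estimates were obtained by Yanchuk, L\"ucken, Wolfrum and Mielke for scalar systems close to the destabilization threshold \cite{YLWM}. More recent studies have dealt with the diffusive limit of the linear problem \cite{Kozyreff} and with multiple long delays \cite{GP26}.

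A route that does not need a bifurcation was proposed by Marino and Giacomelli \cite{MG18,MG20}. In their {\it dynamical representation} (DR), $\tau$ is the time, $n$ is promoted to a space coordinate, and the delay becomes a unit shift, which is expanded in derivatives. The second- and third-order models compare well with simulations of smooth patterns. On the other hand, some orders were found to be numerically unstable \cite{MG18}, and the limits of the method and its a priori accuracy were left as open problems in \cite{MG20}.

Rational approximations of a shift have a long history in other contexts. Pad\'e approximants are used to build continuum models of lattices \cite{Rosenau,KKBT}, and Erlang kernels to reduce delay equations to ordinary ones \cite{MacDonald,Ritschel}. Damped trigonometric polynomials provide kernels of smaller variance, as found numerically in \cite{HHT} and proved in \cite{BP26}. To our knowledge, these tools have not led to a local model with a delay-independent error bound for arbitrary nonlinear patterns, nor to the order that such a model must have.

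In this work, we obtain both. Our main result is the two-sided estimate (\ref{main}) of the minimal order. Its upper half is realized by an explicit PDE, which needs only the initial history and requires neither a bifurcation nor a smooth pattern.

The paper is organized as follows. In Sec.~II we define the models, and in Sec.~III we discuss their well-posedness and causality. In Sec.~IV we prove convergence for arbitrary patterns, and in Sec.~V we show that the order cannot be reduced. Sec.~VI deals with smooth patterns and traveling structures, and Sec.~VII with periodic boundaries. The last section contains our conclusions.

\section{Definition of the local models}

We consider
\begin{equation}
\dot u=F(u,u_d)~,\qquad u_d(t)=u(t-T)~,
\label{delay}
\end{equation}
with $u\in\mathbb R^d$ and a continuous history $u_0$ on $[-T,0]$. We assume that $F$ is locally Lipschitz and that
\begin{align}
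[F(u,v)-F(u',v)]\cdot(u-u')&\le a|u-u'|^2~,\nonumber\\
|F(u,v)-F(u,v')|&\le b|v-v'|~,
\label{hyp}
\end{align}
where $a$ may have either sign; we write $a_+=\max(a,0)$. This class includes the delayed Adler and bistable models of \cite{MG20}, as well as the Ikeda and Mackey-Glass equations.

Under (\ref{hyp}), the equation $\dot u=F(u,v(\tau))$ is globally solvable for any continuous input $v$. By Gronwall's inequality, the difference between two solutions obeys
\begin{equation}
|\delta u(\tau)|\le e^{a\tau}|\delta u(0)|+b\int_0^\tau e^{a(\tau-\tau')}|\delta v(\tau')|\,d\tau'.
\label{gron}
\end{equation}
We call {\it gain} any number $g$ such that
\begin{equation}
g\ge\max_{0\le\tau\le T}\Big(e^{a\tau}+b\int_0^\tau e^{a\tau'}d\tau'\Big)~.
\label{gain}
\end{equation}
If $a<0$, as for Ikeda and Mackey-Glass, we can take $g=\max(1,b/|a|)$ {\it for every} $T$.

For an observation lasting $S$ delays, we define the pattern
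\begin{equation}
Z(\xi,\tau)=
\begin{cases}
u(\tau+[\xi]T)~, & 0\le\xi<S~,\\
u_0(\tau-T)~, & \xi<0~,
\end{cases}
\end{equation}
where $[\xi]$ is the integer part, and we denote by $D$ the diameter of its range. Setting $Z_{NL}(\xi,\tau)=Z(\xi-1,\tau)$, for $\xi\ge0$ we have exactly
\begin{equation}
\partial_\tau Z=F(Z,Z_{NL})~,\qquad Z(\xi,0)=Z_{NL}(\xi,T)~.
\label{DR}
\end{equation}

A {\it closure} of order $N$ is a real rational function $R=P/Q$, with $\deg P<\deg Q=N$, $R(0)=1$ and all zeros of $Q$ in ${\rm Re}\,s<0$. Replacing the shift $e^{-\partial_\xi}$ with $R(\partial_\xi)$ gives the local model
\begin{equation}
\partial_\tau V=F(V,W)~,\qquad Q(\partial_\xi)W=P(\partial_\xi)V~.
\label{model}
\end{equation}
The data at $\xi=0$ are fixed by setting $V=Z$ for $\xi<0$ and
\begin{equation}
W=K*V=\int_0^\infty K(x)V(\xi-x,\tau)\,dx~,
\label{conv}
\end{equation}
where $K$ is the kernel with Laplace transform $R$. For instance, if $R=\sum_j\omega_j/(s-s_j)$, then $W=\sum_j\omega_j\Psi_j$ with
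\begin{equation}
\partial_\xi\Psi_j=s_j\Psi_j+V~,\qquad \Psi_j(0,\tau)=-\frac{u_0(\tau-T)}{s_j}~.
\end{equation}

At $\tau=0$ we impose, unless otherwise stated, the local counterpart of the condition in (\ref{DR}),
\begin{equation}
V(\xi,0)=W(\xi,T)~.
\label{helix}
\end{equation}
The model then uses no information other than $F$, $T$ and $u_0$. Alternatively, in the spirit of the DR, we can prescribe the samples of the true solution,
\begin{equation}
V(\xi,0)=u([\xi]T)~.
\label{prescribed}
\end{equation}

We call a closure {\it positive} if $K\ge0$. In this case $W$ is an average of values of $V$, so that an intensity, for example, is never fed back with a negative value.

\section{Local models and causality}

\subsection{Polynomial truncations}

We first explain why a denominator is needed. Consider $\dot z=-z+\eta z_d$, which is stable for all $T$ when $|\eta|<1$. If the shift is replaced with a polynomial $\Pi(\partial_\xi)$, the wavenumber $q$ grows at the rate
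\begin{equation}
\lambda(q)=-1+\eta\,{\rm Re}\,\Pi(iq)~.
\end{equation}
For the Taylor polynomial of degree $n$, the leading term of ${\rm Re}\,\Pi(iq)$ is $(-1)^kq^{2k}/(2k)!$, with $k=[n/2]$. Hence $\lambda$ is unbounded above, and the PDE is ill-posed, for $n=4,5,8,9,\dots$ if $\eta>0$ and for $n=2,3,6,7,\dots$ if $\eta<0$. The low-order models with positive feedback are unaffected, but the hierarchy as a whole cannot converge.

No other polynomial removes the difficulty. If the diffusion term is correct, ${\rm Re}\,\Pi(iq)=1-q^2/2+\dots$ is unbounded, and the model is ill-posed for one of the two signs of $\eta$.

\subsection{Rational closures}

We now turn to (\ref{model}). Given a bounded $W$, continuous in $\tau$, we solve the first equation at each $\xi$ with (\ref{helix}) or (\ref{prescribed}), and compute a new $W$ from (\ref{conv}). By (\ref{gron}) and (\ref{gain}), in the norm $\sup_{\xi,\tau}e^{-\gamma\xi}|W|$ this map has Lipschitz constant at most
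\begin{equation}
g\int_0^\infty|K(x)|e^{-\gamma x}dx~,
\label{contr}
\end{equation}
which is less than one for large $\gamma$. Therefore {\it every closure has a unique bounded solution on $[0,S)\times[0,T]$}, depending continuously on the data.

With (\ref{prescribed}), the same iteration shows that $V(\xi,\tau)$ depends only on the data at $\xi'\le\xi$ and $\tau'\le\tau$. A single PDE is thus a causal evolution along either variable, whereas the two choices of time lead in \cite{MG20} to equations that differ at third order. In particular, no disturbance travels backwards in $\xi$, an artifact of the truncations noted in \cite{MG18}.

\section{Convergence for arbitrary patterns}

The field $Z$ may jump at every integer, so we compare it with the model at the centers $\xi=n+\frac12$ of the cells. We set
\begin{equation}
E(\xi)=\max_{0\le\tau\le T}|V(\xi,\tau)-Z(\xi,\tau)|~.
\end{equation}
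The values $E(n+\frac12)$, $0\le n<S$, control the error on the whole time series $u(t)$, $0\le t\le ST$.

\subsection{The error bound}

Suppose that a positive closure satisfies
\begin{equation}
\int_0^\infty K(x)\,e^{2\nu|x-1|}dx\le\Gamma
\label{conc}
\end{equation}
for some $\nu>0$, and let $h(\xi)$ be the distance from $\xi$ to the nearest integer. Since $Z(\xi-x,\tau)=Z_{NL}(\xi,\tau)$ for $|x-1|<h(\xi)$, the defect of the closure obeys
\begin{equation}
\zeta(\xi)=\max_\tau|K*Z-Z_{NL}|\le D\Gamma e^{-\nu h(\xi)}~.
\label{defect}
\end{equation}
Errors are thus created almost only at the cell edges. To follow their spreading, we introduce the weight $w(\xi)=e^{\gamma\xi-\nu h(\xi)}$, with $0\le\gamma\le\nu$. From $h(\xi-x)\ge h(\xi)-|x-1|$ we get $w(\xi-x)\le w(\xi)e^{-\gamma+2\nu|x-1|}$, so that
\begin{equation}
K*w\le\Gamma e^{-\gamma}w~.
\label{weight}
\end{equation}

Under (\ref{helix}), both the input and the initial value of $V(\xi,\cdot)$ differ from those of $Z(\xi,\cdot)$ by at most $K*E+\zeta$. Hence (\ref{gron}) gives $E\le g(K*E+\zeta)$ for $\xi\ge0$, while $E=0$ for $\xi<0$. The finite number $A=\sup_{0\le\xi<S}E/w$ then satisfies
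\begin{equation}
A\le g\Gamma e^{-\gamma}A+g\Gamma D~.
\end{equation}
If $2g\Gamma\le e^\nu$, we can choose $e^\gamma=2g\Gamma$ and obtain $A\le2g\Gamma D$. It follows that
\begin{equation}
E(n+\tfrac12)\le D\,(2g\Gamma)^{S+1}e^{-\nu/2}~.
\label{boundS}
\end{equation}

Under (\ref{prescribed}), we take instead $\gamma=0$ and $A(\tau)=\sup_\xi|V-Z|/w$. Eqs.~(\ref{gron}), (\ref{defect}) and (\ref{weight}) give
\begin{equation}
A(\tau)\le b\Gamma\int_0^\tau e^{a(\tau-\tau')}[A(\tau')+D]\,d\tau'~,
\end{equation}
and Gronwall's inequality yields
\begin{equation}
E(n+\tfrac12)\le D\,e^{(a_++b\Gamma)T-\nu/2}~.
\label{boundT}
\end{equation}

\subsection{An explicit kernel}

We need a kernel with large $\nu$ and moderate $\Gamma$. As in \cite{HHT,BP26}, we use a damped trigonometric polynomial, but here an exponential moment must be controlled rather than the variance. This can be done with a product over scales, a device going back to Ingham \cite{Ingham}. For integers $r,J\ge1$ we set $M=2^J$, $\nu=rM/16$ and
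\begin{align}
\Theta(y)&=\prod_{k=0}^{J}\big[\cos(2^ky)\big]^{2rM/2^k}~,\nonumber\\
K(x)&=K_0^{-1}e^{-4\nu(x-1)}\,\Theta(x-1)~,\quad x\ge0~,
\label{kernel}
\end{align}
where $K_0$ normalizes the integral to one. All exponents are even, so $K\ge0$. Each factor contains only even frequencies, up to $2rM$. The poles of $R$ are therefore simple and lie among the points $-4\nu+2ij$, $|j|\le rM(J+1)$, giving
\begin{equation}
N\le2rM(J+1)+1~.
\label{order}
\end{equation}

For $\pi/4M\le|y|\le\pi/2$, there is a factor with $\pi/4\le2^k|y|\le\pi/2$. Using $\cos z\le e^{-z^2/2}$ for this factor alone, we find $\Theta\le e^{-\pi rM|y|/4}\le e^{-12\nu|y|}$. For smaller $|y|$ we have $12\nu|y|<r$. Thus
\begin{equation}
\Theta(y)\le e^{r-12\nu|y|}~,\qquad|y|\le\pi/2~.
\label{upper}
\end{equation}
On the other hand, $\cos z\ge e^{-z^2}$ for $|z|\le1$. For $|y|\le1/M$ this gives $\Theta\ge e^{-4rM^2y^2}\ge e^{-4r}$, and so $K_0\ge2e^{-4r}/M$. Using (\ref{upper}) for $x<1$ and $\Theta\le1$ for $x>1$, the integral in (\ref{conc}) is at most
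\begin{equation}
\frac{Me^{4r}}{2}\Big(\frac{e^r}{6\nu}+\frac1{2\nu}\Big)=\frac{4e^{4r}(e^r+3)}{3r}\le e^{7r}~.
\end{equation}
We can therefore take $\Gamma=e^{7r}$.

Let now $M$ be the smallest power of two with $M\ge256(S+1)$, and let $r\ge\log 2g$. Then $\nu/2\ge8r(S+1)$ and $2g\Gamma\le e^{8r}\le e^\nu$. Substituting into (\ref{boundS}), we conclude that {\it for every system (\ref{hyp}) and every history,}
\begin{equation}
\big|V(n+\tfrac12,\tau)-u(\tau+nT)\big|\le D\,\big(2g\,e^{-r}\big)^{S+1}
\label{apriori}
\end{equation}
{\it for all $0\le n<S$ and $0\le\tau\le T$.} Since $N$ grows at most linearly with $r$, the convergence is exponential in the order. The kernel does not depend on $F$ or $T$, and for $a<0$ neither does the factor multiplying $D$ depend on $T$.

A complementary statement follows from (\ref{boundT}) with $r=1$. Under (\ref{prescribed}) the error is at most $\varepsilon D$ as soon as
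\begin{equation}
M\ge32\big[(a_++be^7)T+\log(1/\varepsilon)\big]~.
\end{equation}
In this case a PDE of fixed order reconstructs a bounded solution over arbitrarily many delays, for either sign of $a$.

\section{The minimal order}

We now ask how large the order has to be. Let $N^*(S,g,\varepsilon)$ be the smallest order of a positive closure such that, under (\ref{helix}),
\begin{equation}
E(n+\tfrac12)\le\varepsilon D~,\qquad0\le n<S~,
\label{goal}
\end{equation}
for all $d$, $F$, $T$ and $u_0$ admitting the gain $g$. Throughout this section $S\ge1500$, $g\ge8$, $0<\varepsilon\le1/24$, and
\begin{equation}
\Lambda=S\log g+\log(1/\varepsilon)~.
\end{equation}

An upper bound follows from (\ref{apriori}) with $r=\lceil\log2g+\log(1/\varepsilon)/(S+1)\rceil$. Indeed, $r(S+1)\le2\Lambda$ and $M<512(S+1)$, so that (\ref{order}) gives
\begin{align}
N^*&\le2048\,\Lambda\log_2[1024(S+1)]+1\nonumber\\
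&\le3000\,\Lambda\log(1500\,S)~.
\label{Nup}
\end{align}
For the lower bound, we fix any positive closure of order $N$ satisfying (\ref{goal}), and denote by $X$ a random variable with density $K$.

\subsection{Spreading of a disturbance}

We test the closure on systems $\dot u=-u+f(u_d)$ with $d\le7$, where $f$ has Lipschitz constant at most $g$ and maps the unit cube into itself. These admit the gain $g$ for all $T$. We take a constant history $u_0$ in the cube. The iteration of Sec.~III\,B then involves only convex combinations, so that $V$, like $Z$, stays in the cube, and $D<3$.

Choose $\gamma$ such that (\ref{contr}) is at most $\frac12$. The equation
\begin{equation}
U=f(K*U)\quad(\xi\ge0)~,\qquad U=u_0\quad(\xi<0)
\label{stat}
\end{equation}
has a unique solution in the cube, again by contraction. By (\ref{gron}), the distance $A(\tau)=\sup_\xi e^{-\gamma\xi}|V-U|$ satisfies $A(\tau)\le3e^{-\tau}+\frac12\int_0^\tau e^{\tau'-\tau}A(\tau')d\tau'$, whence $A(\tau)\le3e^{-\tau/2}$. The same argument with the exact shift shows that $u(T+nT)$ tends to the iterate $f^{n+1}(u_0)$ as $T\to\infty$. Evaluating (\ref{goal}) at $\tau=T\to\infty$, we get
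\begin{equation}
\big|U(n+\tfrac12)-f^{n+1}(u_0)\big|\le3\varepsilon\le\tfrac18~,\quad0\le n<S~.
\label{test}
\end{equation}

The first test is $f(v_1,v_2)=(0,v_1)$ with $u_0=(1,0)$, for which $U_2(\xi)=\Pr(X>\xi)$ when $\xi\ge0$. Eq.~(\ref{test}) with $n=0,1$ shows that $\Pr(X\le\frac12)$ and $\Pr(X>\frac32)$ are at most $\frac18$. The median $m$ of $X$ therefore lies in $[\frac12,\frac32]$, and each of the intervals $[m-1,m]$ and $[m,m+1]$ has probability at least $\frac38$.

The second test has seven components, indexed modulo $7$:
\begin{equation}
f_j(v)=\min(1,g|v_{j-1}|)~.
\end{equation}
The history is $0$ in the component $j=0$ and $1$ in the others. Under iteration of $f$ the zero circulates forever. By (\ref{test}), on any interval of length $7$ in $[0,S)$, each $U_j$ must then be at most $3\varepsilon$ somewhere. In the local model, however, the state $1$ tends to invade the state $0$, as in the theory of spreading speeds \cite{Weinberger}. We now quantify this invasion.

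If $U_j=1$ for $\xi<\beta$, then $K*U_j\ge\frac12$ for $\xi<\beta+m$. Starting from $U_1=1$ for $\xi<0$, after five steps we find $U_6=1$ for $\xi<5m$, and in particular on $[0,2]$.

Suppose next that $U_j\ge v$ on $[\alpha,\beta]$, with $0\le v\le1$, $\alpha\ge0$ and $\beta-\alpha\ge2$. If $\xi-m\in[\alpha,\beta]$, one of the two unit intervals adjacent to $\xi-m$ lies in $[\alpha,\beta]$, so that $(K*U_j)(\xi)\ge3v/8$. Since $3g/8\ge\sqrt g$, we obtain the {\it amplification} rule
\begin{equation}
U_{j+1}\ge\min(1,\sqrt g\,v)\quad\text{on }[\alpha+m,\beta+m]~.
\label{amp}
\end{equation}
Let also $0<\delta\le m$ and $p=\Pr(X\le m-\delta)$. If $\xi\in[\alpha+m-\delta,\alpha+m]$ and $0\le X\le m-\delta$, then $\xi-X\in[\alpha,\beta]$. Together with (\ref{amp}), this gives the {\it widening} rule
\begin{equation}
U_{j+1}\ge pv\quad\text{on }[\alpha+m-\delta,\beta+m]~.
\label{wide}
\end{equation}

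For $28/S\le\delta\le m$, set $k=\lceil5/\delta\rceil\le7/\delta\le S/4$. Starting from $[0,2]$, we apply (\ref{wide}) $k$ times and then (\ref{amp}) $\lceil S/4\rceil$ times. The final interval has length at least $7$, and its right end is at most $2+\frac32(S/2+1)<S$. On it, one component is at least $\min(1,p^kg^{S/8})$. Hence $p^kg^{S/8}\le3\varepsilon\le\varepsilon^{1/8}$, that is, $p^k\le e^{-\Lambda/8}$. Setting $\mu=\Lambda/112$, we have found
\begin{equation}
\Pr(m-X\ge\delta)\le e^{-2\mu\delta}~,\qquad\delta\ge28/S~,
\label{tail}
\end{equation}
the case $\delta>m$ being trivial.

\subsection{From the spreading to the order}

The function $R(s)e^{ms}$ is the average of $e^{s(m-X)}$. Integrating the tail (\ref{tail}), and using the definition of the median, we get
\begin{align}
R(\mu)\,e^{m\mu}&\le e^{28\mu/S}+1\le G\equiv2e^{\Lambda/4S}~,\nonumber\\
R(\mu/2)\,e^{m\mu/2}&\ge\tfrac12~.
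\label{mom}
\end{align}
Consider $\Phi(s)=R(s)e^{ms}/G$, which is analytic and bounded in the strip $0\le{\rm Re}\,s\le\mu$. Since $K\ge0$, we have $|\Phi|\le1$ on both edges. Moreover, $\Lambda/S\ge3\log2$ implies
\begin{equation}
\log\Phi(\mu/2)\ge-\log2G\ge-\Lambda/S~.
\label{center}
\end{equation}

A rational function can imitate the exponential across the strip only on a set of limited size. To see this, let
\begin{equation}
\Omega(y)=\log|R(iy)|-\log|R(\mu+iy)|~.
\end{equation}
A zero or pole at $x_0+iy_0$ contributes to $\Omega$ the term
\begin{equation}
\pm\frac12\log\frac{(y-y_0)^2+x_0^2}{(y-y_0)^2+(x_0-\mu)^2}~,
\end{equation}
which has constant sign and integral $\pm\pi(|x_0|-|x_0-\mu|)$. There are fewer than $2N$ such terms, so $\int|\Omega|\,dy\le2\pi N\mu$. Thus $\Omega\le\mu/4$ outside a set of measure at most $8\pi N$, and outside this set
\begin{equation}
\log|\Phi(iy)|=\Omega(y)+\log|\Phi(\mu+iy)|-m\mu\le-\frac\mu4~.
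\end{equation}

We now use the Poisson inequality for a function analytic and bounded in a closed strip \cite{Hirschman},
\begin{equation}
\log|\Phi(\tfrac\mu2)|\le\int\frac{\log|\Phi(iy)|+\log|\Phi(\mu+iy)|}{2\mu\cosh(\pi y/\mu)}\,dy~.
\end{equation}
Both logarithms are non-positive, and the weight decreases with $|y|$. The least favorable exceptional set is therefore $|y|\le4\pi N$. With (\ref{center}), this leads to
\begin{equation}
\frac\Lambda S\ge\frac14\int_{4\pi N}^\infty\frac{dy}{\cosh(\pi y/\mu)}\ge\frac{\mu}{4\pi}\,e^{-4\pi^2N/\mu}~,
\end{equation}
or $N\ge(\Lambda/448\pi^2)\log(S/448\pi)$. Recalling (\ref{Nup}), we have proved that {\it for $S\ge1500$, $g\ge8$ and $0<\varepsilon\le1/24$,}
\begin{equation}
\frac{\Lambda}{4500}\log\frac{S}{1500}\;\le\;N^*\;\le\;3000\,\Lambda\log(1500\,S)~.
\label{main}
\end{equation}

For large $S$, the kernels (\ref{kernel}) are thus optimal up to an absolute factor, simultaneously in the duration, the gain and the accuracy. The quantity $\Lambda$ counts the digits needed to offset the growth of errors. The additional logarithm is the cost of locality, and it is akin to the one in the degree of fast decreasing polynomials \cite{IT}.

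We remark that the usual Erlang closure $R=(1+s/N)^{-N}$ is far from optimal. For large $S$, the lower bound ensures that $x=\mu/N\le1$, and (\ref{mom}) gives
\begin{equation}
\frac{2\Lambda}{S}\ge\log4G\ge N\log\Big(1+\frac{x^2}{4(1+x)}\Big)\ge\frac{\mu^2}{9N}~.
\end{equation}
Its order must then be at least proportional to $\Lambda S$, instead of $\Lambda\log S$.

\section{Smooth patterns, fronts and pulses}

\subsection{Long waves}

The estimate (\ref{main}) concerns the worst case. For smooth patterns low orders are useful, and it is convenient to give up positivity. Let $R_N$ be the Pad\'e approximant of $e^{-s}$ with degrees $N-1$ and $N$. Its poles lie in ${\rm Re}\,s<0$ and $|R_N(iq)|\le1$ for real $q$ \cite{Ehle}. Moreover (Lemma 3.2 of \cite{ER}),
\begin{equation}
|R_N(iq)-e^{-iq}|\le B_Nq^{2N}~,\quad B_N=2\Big(\frac{N!}{(2N)!}\Big)^2.
\label{pade}
\end{equation}
Comparing $\sum_{k=N+1}^{2N}\log k$ with an integral gives $(2N)!/N!\ge q_N^N$, where $q_N=4N/e$. Hence
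\begin{equation}
|R_N(iq)-e^{-iq}|\le2\min(1,|q|/q_N)^{2N}~.
\label{pade2}
\end{equation}

As in \cite{MG20}, let here $Z$ solve the non-local equation with periodic boundaries in $\xi$. Let $V$ solve the periodic closure with the same bounded initial data; it exists by the iteration of Sec.~III\,B on short intervals of $\tau$. We take the $L^2$ norm of (\ref{gron}) over a period. Since $R_N(\partial_\xi)$ does not increase this norm, Gronwall's inequality gives
\begin{equation}
\|V-Z\|\le b\int_0^\tau e^{(a+b)(\tau-\tau')}\|R_N(\partial_\xi)Z-Z_{NL}\|\,d\tau'.
\end{equation}
The right-hand side vanishes as $N\to\infty$, by (\ref{pade2}) and dominated convergence. For a smooth pattern, the last norm is at most $B_N\|\partial_\xi^{2N}Z\|$.

For the delayed Adler equation \cite{Garbin}, the case $N=2$ reads
\begin{align}
&\phi_\tau=\Delta-\sin\phi+\chi\sin(W-\phi-\psi)~,\nonumber\\
&W+\tfrac23W_\xi+\tfrac16W_{\xi\xi}=\phi-\tfrac13\phi_\xi~.
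\end{align}
The error on the shift is at most $q^4/72$, against $q^4/24$ for the third-order expansion. With three derivatives it drops to $q^6/7200$.

\subsection{Traveling structures}

For fronts and pulses we can obtain an estimate in which neither $S$ nor $T$ appears. Let $F$ be real analytic, and let $Z=\varphi(\xi-c\tau)$ be a bounded traveling wave of the non-local equation on the line, with $c\ne0$ and $\varphi'\in L^2$:
\begin{equation}
c\varphi'+F(\varphi,\varphi_{NL})=0~.
\label{wave}
\end{equation}
We assume that it is {\it non-degenerate}, in the sense that
\begin{equation}
\mathcal L(v,\delta)=\big(cv'+F_1v+F_2v_{NL}+\delta\varphi',\ \langle v,\varphi'\rangle\big)
\end{equation}
is invertible from $H^1\times\mathbb R$ to $L^2\times\mathbb R$. Here $F_{1,2}$ are the Jacobians of $F$ along the wave. This is the usual requirement of a simple, isolated translation mode (see \cite{MP} for monotone bistable fronts).

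We first observe that the profile is analytic. Differentiating (\ref{wave}) gives $\varphi'\in H^1$. The curve $v_y=\varphi(\cdot+y)-\varphi$ then solves in $H^1$ the equation $dv/dy=-c^{-1}F(\varphi+v,\varphi_{NL}+v_{NL})$, whose right-hand side is analytic near $v=0$. Thus $v_y$ is analytic in $y$ near $0$. Cauchy's estimates give $\|\varphi^{(k)}\|\le Ck!\rho_0^{-k}$ for some $\rho_0>0$ and all $k\ge1$, so that there is $\rho>0$ with
\begin{equation}
e^{\rho|q|}\,\widehat{\varphi'}(q)\in L^2~.
\label{rho}
\end{equation}
We fix any such $\rho$, and let $C$ denote constants independent of $N$.

The defect $\zeta_N=R_N(\partial_\xi)\varphi-\varphi_{NL}$ has Fourier transform $[R_N(iq)-e^{-iq}]\,\widehat{\varphi'}/iq$. From (\ref{pade2}) and (\ref{rho}),
\begin{equation}
\|\zeta_N\|_{H^1}\le C\sup_{q>0}\min(1,q/q_N)^{2N}e^{-\rho q}=Ce^{-\kappa N}.
\end{equation}
The supremum is reached at $q=\min(q_N,2N/\rho)$, which gives
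\begin{equation}
\kappa=
\begin{cases}
4\rho/e~, & \rho\le e/2~,\\
2\log(2\rho)~, & \rho\ge e/2~.
\end{cases}
\label{kappa}
\end{equation}

We look for a wave of the closure with profile $\varphi+v$ and velocity $c+\delta$. Let $\mathcal G_N(v,\delta)$ be the map with components
\begin{equation}
(c+\delta)(\varphi+v)'+F\big(\varphi+v,\varphi_{NL}+\zeta_N+R_N(\partial_\xi)v\big)
\end{equation}
and $\langle v,\varphi'\rangle$. By (\ref{wave}), $\|\mathcal G_N(0,0)\|\le Ce^{-\kappa N}$. The operator $R_N(\partial_\xi)$ has norm at most one on $H^1\subset L^\infty$. By (\ref{pade2}), it differs from the shift by at most $2/q_N$ as an operator from $H^1$ to $L^2$. Near the origin we thus have
\begin{equation}
\|\mathcal G_N'(v,\delta)-\mathcal L\|\le C\big(\|v\|_{H^1}+|\delta|+N^{-1}\big)~.
\end{equation}
For large $N$, the map ${\rm id}-\mathcal L^{-1}\mathcal G_N$ sends a small ball, independent of $N$, into itself with Lipschitz constant at most $\frac12$. Its fixed point has norm at most $2\|\mathcal L^{-1}\mathcal G_N(0,0)\|$.

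We conclude that {\it for all large $N$ the Pad\'e model has a traveling wave $(\varphi_N,c_N)$ with}
\begin{equation}
|c_N-c|+\|\varphi_N-\varphi\|_{H^1}\le Ce^{-\kappa N}~.
\end{equation}
The rate (\ref{kappa}) is positive however narrow the structure is. Velocities and profiles, which are the quantities compared numerically in \cite{MG20}, therefore converge without any assumption of a long correlation length.

\section{The role of the boundaries}

It remains to discuss the expectation \cite{MG20} that periodic boundaries reproduce the bulk of the delayed pattern when $S,T\to\infty$. Consider the ring $\dot y_n=F(y_n,y_{n-1})$, with $y_{-1}=y_{S-1}$ and $y_n(0)=u(nT)$. If $|y_{-1}(\tau)-u_0(\tau-T)|\le D'$ on $[0,T]$, iterating (\ref{gron}) gives a bound of Lieb-Robinson type \cite{LR},
\begin{align}
|y_n(\tau)-u(\tau+nT)|&\le D'e^{a_+\tau}\frac{(b\tau)^{n+1}}{(n+1)!}\nonumber\\
&\le D'e^{(a_++eb)T-n-1}~.
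\end{align}
For uniformly bounded solutions, only $O(T)$ rows are appreciably affected. The expectation is then correct when $T/S\to0$.

It can fail when $S/T\to0$. Take $\dot u=-u+u_d$ with $u_0=\sin(2\pi t/T)$. The sine solves the equation up to a term of size $2\pi/T$, so $|u-\sin(2\pi t/T)|\le2\pi S/T$ over $S$ delays. The ring starts within $2\pi S/T$ of zero, and remains there by the maximum principle. It thus misses a pattern of order one. The model with (\ref{helix}) needs no such condition on the aspect ratio.

\section{Conclusions}

The dynamical representation does lead to local models of arbitrary accuracy, provided that the shift is approximated by suitable rational functions. In this work, we have given explicit models that are well-posed, causal and exponentially convergent for every pattern, with the a priori error (\ref{apriori}). We have determined in (\ref{main}) the minimal order for positive closures, and shown that Pad\'e models converge exponentially on non-degenerate fronts and pulses.

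The numerical constants in (\ref{main}) are large and have not been optimized. That estimate fixes a scaling law, while the Pad\'e closures are the natural choice at low order. It remains open whether kernels of variable sign can remove the factor $\log S$. The stability of the approximating waves, and the extension to feedback with algebraic constraints such as the dispersive laser model of \cite{MG20}, are also left for future work.

\end{document}
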